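# A short proof of the capacity region of the two-receiver vector Gaussian broadcast channel with a common message

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geng and Nair proved that Gaussian superposition and dirty paper coding achieve the capacity region of the two-receiver vector Gaussian broadcast channel with private and common messages. We give a short proof. For any input and any conditioning variable, we find one Gaussian covariance that reproduces the conditional mutual informations at both receivers, up to the same nonnegative constant. The covariance can be chosen to decrease under further conditioning. The proof uses standard properties of Fisher information and Brouwer's fixed point theorem. It applies to whole code blocks, so the converse then follows from Fano's inequality.

## 1. Introduction

### 1.1 The theorem

The channel is
$$Y_i=G_iX+Z_i,\qquad i=1,2,$$
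where $G_1,G_2$ are arbitrary real matrices with $d$ columns, and each $Z_i$ has independent standard normal entries. A block of $n$ inputs is a $d\times n$ matrix $X$. For any random matrix with $n$ columns, write
$$\langle X\rangle=\tfrac1n\,\mathbb E\,XX^{\mathsf T}.$$
The noise is always independent of the input and the auxiliary variables taken together. Logarithms are natural, and $\preceq$ is the positive semidefinite order.

A code carries independent uniform messages $M_0,M_1,M_2$, and receiver $i$ decodes $(M_0,M_i)$. For $S\succeq0$, let $\mathcal C(S)\subset\mathbb R_+^3$ be the capacity region under the constraint $\langle X\rangle\preceq S$. Put
$$g_i(K)=\tfrac12\log\det(I+G_iKG_i^{\mathsf T}).$$
For $0\preceq B\preceq A\preceq S$, define $r(A,B)=(r_0,r_1,r_2)$ by
$$r_0=\min_{i=1,2}\,[g_i(S)-g_i(A)],\qquad r_1=g_1(B),\qquad r_2=g_2(A)-g_2(B).$$
The *dirty paper region* $\mathcal D(S)$ is the convex hull of the boxes $\{R:0\le R\le r(A,B)\}$ and of the corresponding boxes with the two receivers exchanged. It is compact.

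We also recall two general bounds. Write $m=\min_i I(W;Y_i)$. *Marton's inner bound* $\mathcal I(S)$ is given by the single-letter inequalities
$$
\begin{gathered}
R_0\le m,\qquad R_0+R_1\le I(U,W;Y_1),\qquad R_0+R_2\le I(V,W;Y_2),\\
R_0+R_1+R_2\le m+I(U;Y_1|W)+I(V;Y_2|W)-I(U;V|W).
\end{gathered}\tag{1}
$$
The *UVW outer bound* $\mathcal O(S)$ is given by the case $n=1$ of
$$
\begin{aligned}
nR_0&\le m,\\
n(R_0+R_2)&\le m+I(V;Y_2|W),\\
n(R_0+R_1+R_2)&\le m+I(V;Y_2|W)+I(X;Y_1|W,V),
\end{aligned}\tag{2}
$$
together with the *mirror image* of (2), in which the indices $1,2$ are exchanged and $U$ replaces $V$. For each bound we take the closed convex hull over all $(U,V,W,X)$ with $\mathbb E XX^{\mathsf T}\preceq S$. The general coding theorems state that $\mathcal I(S)\subseteq\mathcal C(S)$ [8, 9] and $\mathcal C(S)\subseteq\mathcal O(S)$ [10].

**Theorem 1 (Geng–Nair [1]).** *For all $G_1,G_2$ and all $S\succeq0$,*
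$$\mathcal C(S)=\mathcal D(S)=\mathcal I(S)=\mathcal O(S).$$

As in [1], achievability rests on Marton's coding theorem. We use [10] only for the assertion about $\mathcal O(S)$.

### 1.2 Previous work

Weingarten, Steinberg and Shamai solved the case $R_0=0$ by channel enhancement [3], and obtained parts of the region with a common message [4]. Liu and Viswanath [5] rederived the two-receiver private-message result from an extremal inequality. Ekrem and Ulukus [6] gave a Fisher information proof for degraded channels, and remarked that it did not seem to extend to general ones.

I know of two proofs of Theorem 1.

* **Doubling.** Geng and Nair [1] factorize two nested concave envelopes over product channels and analyse the cases of equality. They prove that maximizing distributions exist, which requires continuity of a concave envelope on a space of measures. They then apply a characterization of the Gaussian law and a minimax theorem.
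* **Monotone paths.** Xu and Chen [2] reprove the theorem by a perturbation method. The method starts from the Karush–Kuhn–Tucker (KKT) conditions of the Gaussian optimization problem. It rotates the input against the Gaussian optimizer in a product space, and bounds the derivative of an entropy functional term by term using the multipliers.

### 1.3 What is new

Both proofs identify the optimizer of a weighted sum. We instead replace an arbitrary input by a Gaussian one.

**Theorem 2 (Gaussian replacement).** *Let $X$ be a random $d\times n$ matrix with $\langle X\rangle\preceq S$, and let $W,V$ be arbitrary auxiliary variables. There are $d\times d$ matrices $0\preceq B\preceq A\preceq S$ and numbers $a,b\ge0$ such that, for both $i=1$ and $i=2$,*
$$\tfrac1nI(X;Y_i|W)=g_i(A)+a,\qquad \tfrac1nI(X;Y_i|W,V)=g_i(B)+b.$$

This statement contains no weights and holds at every block length. As a result, our converse needs no single-letterization, doubling, extremal distribution, enhancement, KKT conditions or minimax theorem. The one added tool is Brouwer's theorem in finite dimensions.

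Two ingredients are borrowed. Matching conditional entropies by nested covariances is the strategy of [6] in the degraded case. The matrix $\Gamma$ of Section 2, its monotonicity in the noise, and the two noise paths of Section 3 appear in the calculations of [2], with $K$ fixed at a KKT point. The new step is to let $K$ vary. The path joining the receivers turns out to be monotone in $K$. This lets us choose nested matrices $K$ for which the integral of $\Gamma$ along the path vanishes.

## 2. Standard facts on Fisher information

Fix $X$ with $\langle X\rangle\preceq S$ and any auxiliary variable $U$. For $N\succ0$, let $Y=X+Z_N$, where the columns of $Z_N$ are independent $\mathcal N(0,N)$ vectors. The score and the Fisher information matrix, averaged over the block, are
$$\rho=-\nabla_y\log p(Y|U)=\mathbb E[N^{-1}Z_N\mid Y,U],\qquad J_U(N)=\langle\rho\rangle .$$
The second expression for $\rho$ comes from differentiating the Gaussian kernel.

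The $d\times d$ matrix $J_U(N)$ is continuous in $N$. Along a smooth path of noise covariances, de Bruijn's identity [7, 12] states that
$$\frac{d}{dt}\,\frac1n h(X+Z_N|U)=\frac12\operatorname{tr}\big(J_U(N)\dot N\big).\tag{3}$$
The appendix recalls the proof of both facts.

For $K\succeq0$, put
$$\Gamma_U(K,N)=\Sigma-\Sigma J_U(N)\Sigma,\qquad\text{where }\Sigma=K+N.$$
The next lemma expresses the Cramér–Rao, data processing and Stam inequalities in this notation.

**Lemma 3.**

* (a) $\Gamma_U(0,N)\succeq0$ and $\Gamma_U(K,N)\preceq S-K$.
* (b) $\Gamma_{(W,V)}(K,N)\preceq\Gamma_W(K,N)$.
* (c) If $N\preceq N'$, then $\Gamma_U(K,N)\preceq\Gamma_U(K,N')$.

*Proof.* Taking a conditional expectation can only decrease $\langle\cdot\rangle$. Hence $J_U(N)\preceq N^{-1}$ and $J_W(N)\preceq J_{(W,V)}(N)$. These give the first part of (a), and (b).

Since $\frac1n\mathbb E\,\rho Y^{\mathsf T}=\frac1n\mathbb E\,N^{-1}Z_NY^{\mathsf T}=I$, we have
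$$0\preceq\langle Y-\Sigma\rho\rangle\preceq S+N-2\Sigma+\Sigma J_U(N)\Sigma=S-K-\Gamma_U(K,N).$$
This is the second part of (a).

For (c), let $D=N'-N$ and $Y'=Y+Z'$, where $Z'$ is independent Gaussian noise with independent columns of covariance $D$. Let $\rho'$ be the score of $Y'$. Given $(Z_N+Z',X,U)$, the conditional means of $N^{-1}Z_N$ and $Z'$ are $N'^{-1}(Z_N+Z')$ and $DN'^{-1}(Z_N+Z')$. Also $\rho=\mathbb E[N^{-1}Z_N|Y,Z',U]$. The tower property therefore gives $\mathbb E[\rho|Y',U]=\rho'$ and $\mathbb E[Z'|Y',U]=D\rho'$, so
$$(\Sigma+D)\rho'=\mathbb E[\Sigma\rho+Z'\mid Y',U].$$
Applying $\langle\cdot\rangle$ yields $(\Sigma+D)J_U(N')(\Sigma+D)\preceq\Sigma J_U(N)\Sigma+D$, which is (c). ∎

## 3. Proof of Theorem 2

Until Step 4, assume that $N_i=(G_i^{\mathsf T}G_i)^{-1}$ exists for $i=1,2$. Passing to the sufficient statistic $N_iG_i^{\mathsf T}Y_i$, we may take $Y_i=X+Z_{N_i}$. Also $g_i(K)=\frac12\log\det(I+KN_i^{-1})$. No order between $N_1$ and $N_2$ is assumed.

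### Step 1. A path between the receivers

For $K\succeq0$ and $0\le t\le1$, put
$$Q_i=(K+N_i)^{-1},\qquad H_t(K)=\big((1-t)Q_1+tQ_2\big)^{-1}-K.$$
This path runs from $N_1$ to $N_2$. Let $\Delta=N_2-N_1$ and $C=K+tN_1+(1-t)N_2$. Then $(1-t)Q_1+tQ_2=Q_2CQ_1$, whose inverse is $(C-(1-t)\Delta)\,C^{-1}(C+t\Delta)$. Expanding gives
$$H_t(K)=N_1+t\Delta-t(1-t)\,\Delta C^{-1}\Delta .$$
Thus **$H_t(K)$ is nondecreasing in $K$**. In particular, $H_t(K)\succeq H_t(0)\succ0$. Define
$$F_U(K)=\int_0^1\Gamma_U\big(K,H_t(K)\big)\,dt .$$
This symmetric matrix is continuous in $K$. By Lemma 3(a) and (b),
$$F_U(0)\succeq0,\qquad F_U(K)\preceq S-K,\qquad F_{(W,V)}(K)\preceq F_W(K).\tag{4}$$

### Step 2. A zero of $F_U$ is a Gaussian replacement

*Claim. If $F_U(K)=0$, then $\frac1nI(X;Y_i|U)-g_i(K)$ is nonnegative and does not depend on $i$.*

Fix such a $K$, and set
$$
\begin{aligned}
\delta(N)&=\tfrac1nI(X;X+Z_N|U)-\tfrac12\log\det(I+KN^{-1})\\
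&=\tfrac1nh(X+Z_N|U)-\tfrac12\log\det\big(2\pi e(K+N)\big).
\end{aligned}
$$
We must show that $\delta(N_1)=\delta(N_2)\ge0$. Along any smooth path write $Q=\Sigma^{-1}=(K+N)^{-1}$, so that $\dot N=-\Sigma\dot Q\Sigma$. By (3),
$$\dot\delta=\tfrac12\operatorname{tr}\big((J_U(N)-Q)\dot N\big)=\tfrac12\operatorname{tr}\big(\Gamma_U(K,N)\dot Q\big).\tag{5}$$
On the path $H_t(K)$, the velocity $\dot Q=Q_2-Q_1$ is constant. Hence
$$\delta(N_2)-\delta(N_1)=\tfrac12\operatorname{tr}\big(F_U(K)(Q_2-Q_1)\big)=0.$$

For the sign, use the path $P_t=(tQ_2)^{-1}-K$, $0<t\le1$, which ends at $N_2$. Since $tQ_2\preceq(1-t)Q_1+tQ_2$, we have $P_t\succeq H_t(K)$. By (5) and Lemma 3(c),
$$\delta(N_2)-\delta(P_s)=\frac12\int_s^1\operatorname{tr}\big(\Gamma_U(K,P_t)Q_2\big)dt\ \ge\ \frac12\int_s^1\operatorname{tr}\big(\Gamma_U(K,H_t(K))Q_2\big)dt .$$
As $s\to0$, the right side tends to $\frac12\operatorname{tr}(F_U(K)Q_2)=0$. Moreover $\liminf_{s\to0}\delta(P_s)\ge0$, because mutual information is nonnegative and $P_s^{-1}\to0$. So $\delta(N_2)\ge0$.

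### Step 3. Nested zeros exist

*Claim. If $L\succeq0$ and $F_U(L)\succeq0$, then $F_U(K)=0$ for some $K$ with $L\preceq K\preceq S$.*

For a symmetric matrix $M$, let $M_+$ be obtained by replacing its negative eigenvalues by zero. For $T\succeq 0$, (4) gives $T+F_U(L+T)\preceq S$. So the continuous map
$$T\longmapsto\big(T+F_U(L+T)\big)_+$$
sends the compact convex set $\{T:0\preceq T\preceq\|S\|I\}$ into itself, where $\|S\|$ is the largest eigenvalue of $S$. By Brouwer's theorem it has a fixed point $T$. Put $K=L+T$.

Suppose that $T+F_U(K)$ has an eigenvector $v$ with negative eigenvalue. The fixed point equation gives $Tv=0$, and therefore $v^{\mathsf T}F_U(K)v<0$. On the other hand, $Kv=Lv$. For fixed $N$, the number $v^{\mathsf T}\Gamma_U(K,N)v$ depends on $K$ only through $Kv$. Thus
$$v^{\mathsf T}\Gamma_U(K,H_t(K))v=v^{\mathsf T}\Gamma_U(L,H_t(K))v\ \ge\ v^{\mathsf T}\Gamma_U(L,H_t(L))v,$$
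where the inequality uses $H_t(K)\succeq H_t(L)$ and Lemma 3(c). Integrating gives $v^{\mathsf T}F_U(K)v\ge v^{\mathsf T}F_U(L)v\ge0$, a contradiction.

So $T+F_U(K)\succeq0$, and the fixed point equation reads $T=T+F_U(K)$. Hence $F_U(K)=0$, and (4) gives $K\preceq S$. This proves the claim.

Apply the claim with $U=(W,V)$ and $L=0$ to get a zero $B$ of $F_{(W,V)}$. By (4), $F_W(B)\succeq0$. Apply the claim again, with $U=W$ and $L=B$, to get a zero $A$ of $F_W$ with $B\preceq A\preceq S$. By Step 2, these $A$ and $B$ satisfy Theorem 2.

### Step 4. Arbitrary gain matrices

Append the rows of $\sqrt\varepsilon\,I$ to each $G_i$. The case just proved gives $A_\varepsilon,B_\varepsilon,a_\varepsilon,b_\varepsilon$. The extra output $\sqrt\varepsilon X+Z_I$ changes each $\frac1nI(X;Y_i|U)$ by at most
$$\tfrac1nI(X;\sqrt\varepsilon X+Z_I)\le\tfrac\varepsilon2\operatorname{tr}S.$$
The new $g_i(K)$ is jointly continuous in $(\varepsilon,K)$. Let $\varepsilon\to0$ along a sequence on which the bounded pair $(A_\varepsilon,B_\varepsilon)$ converges. Then $a_\varepsilon$ and $b_\varepsilon$ converge too, and the limits satisfy the theorem. ∎

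## 4. Proof of Theorem 1

### 4.1 Converse

**Proposition 4.** *Let $n\ge1$ and $\langle X\rangle\preceq S$. If $R\in\mathbb R_+^3$ satisfies (2) and its mirror image, then $R\in\mathcal D(S)$.*

*Proof.* The set $\mathcal D(S)$ is a compact convex hull of boxes $[0,r]$. By separation, it suffices to find, for each $\lambda\in\mathbb R_+^3$, a point $r\in\mathcal D(S)$ with $\lambda\cdot R\le\lambda\cdot r$. By symmetry, assume $\lambda_1\le\lambda_2$.

Take $A,B,a,b$ from Theorem 2, and let $r=r(A,B)$. The Gaussian maximum entropy bound gives $\frac1nI(X;Y_i)\le g_i(S)$. The chain rule gives
$$I(W;Y_i)=I(X;Y_i)-I(X;Y_i|W),\qquad I(V;Y_2|W)=I(X;Y_2|W)-I(X;Y_2|W,V).$$
Therefore
$$\tfrac1n m\le r_0-a,\qquad \tfrac1nI(V;Y_2|W)=r_2+a-b,\qquad \tfrac1nI(X;Y_1|W,V)=r_1+b.$$
Substitute these into (2). The constants telescope, and since $a,b\ge0$,
$$R_0\le r_0,\qquad R_0+R_2\le r_0+r_2,\qquad R_0+R_1+R_2\le r_0+r_1+r_2 .$$

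If $\lambda_0\ge\lambda_2$, add these inequalities with weights $\lambda_0-\lambda_2$, $\lambda_2-\lambda_1$ and $\lambda_1$. This gives $\lambda\cdot R\le\lambda\cdot r$.

If $\lambda_0<\lambda_2$, first raise $\lambda_0$ to $\lambda_2$, and then use $r_0+r_2\le g_2(S)-g_2(B)$. This gives
$$\lambda\cdot R\le\lambda_2(r_0+r_2)+\lambda_1r_1\le\lambda\cdot r(S,B).\qquad∎$$

The case $n=1$ shows that $\mathcal O(S)\subseteq\mathcal D(S)$.

Now take a code of length $n$ with rates $R_j'$ and average error probability $\eta$. Put $R_j=\max\{0,(1-\eta)R_j'-\frac1n\log2\}$. Fano's inequality and the independence of the messages give
$$nR_0\le\min_iI(M_0;Y_i),\qquad nR_2\le I(M_2;Y_2|M_0),\qquad nR_1\le I(X;Y_1|M_0,M_2).$$
So (2) holds with $W=M_0$ and $V=M_2$. In the same way, its mirror image holds with $U=M_1$. Thus $R\in\mathcal D(S)$. Letting $n\to\infty$ and $\eta\to0$ gives $\mathcal C(S)\subseteq\mathcal D(S)$.

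### 4.2 Achievability

This is Costa's dirty paper construction [11]. Let $W,V,T$ be independent centered Gaussian vectors with covariances $S-A$, $A-B$ and $B$. Put
$$X=W+V+T,\qquad U=T+\Lambda G_1V,\qquad \Lambda=BG_1^{\mathsf T}(I+G_1BG_1^{\mathsf T})^{-1}.$$
Then $m=r_0$ and $I(V;Y_2|W)=r_2$.

The regression error $\xi=T-\Lambda(G_1T+Z_1)$ is independent of $(W,V,Y_1)$, and $U=\xi+\Lambda(Y_1-G_1W)$. Hence $I(U;V|W,Y_1)=0$. Expanding $I(U;V,Y_1|W)$ in both orders gives
$$I(U;Y_1|W)-I(U;V|W)=I(U;Y_1|W,V)=g_1(B)=r_1 .$$
All terms are finite, since $I(U;Y_1|W)\le g_1(S)$. So $r(A,B)$ satisfies (1). The same argument applies with the receivers exchanged, and therefore $\mathcal D(S)\subseteq\mathcal I(S)\subseteq\mathcal C(S)$.

With the converse, this gives $\mathcal D(S)=\mathcal I(S)=\mathcal C(S)$. Finally, $\mathcal C(S)\subseteq\mathcal O(S)\subseteq\mathcal D(S)$. Theorem 1 is proved. ∎

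## 5. Power constraints and extremal inequalities

**Power constraints.** Under the constraint $\operatorname{tr}\langle X\rangle\le P$, the capacity region is
$$\bigcup_{S\succeq0,\ \operatorname{tr}S\le P}\mathcal D(S).$$
Each $\mathcal D(S)$ in this union is achievable. For the converse, apply Section 4.1 to each code with $S=\langle X\rangle$, and note that the union is closed. Indeed, by Carathéodory's theorem each of its points is a convex combination of four points of boxes, and all the parameters range over a compact set.

**Extremal inequalities.** Let $p_1+p_2\le0$ and $q_1+q_2\le0$. Then
$$
\max_{(W,V,X):\ \mathbb EXX^{\mathsf T}\preceq S}\ \sum_{i=1}^2\big[p_iI(X;Y_i|W)+q_iI(X;Y_i|W,V)\big]
=\max_{0\preceq B\preceq A\preceq S}\ \sum_{i=1}^2\big[p_ig_i(A)+q_ig_i(B)\big].
$$
By Theorem 2, every value of the left objective is a value of the right objective plus $(p_1+p_2)a+(q_1+q_2)b\le0$. The Gaussian variables of Section 4.2 attain the right side.

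This recovers both Gaussian optimality theorems of [1]. The choice $p=0$, $q=(1,-\lambda)$ with $\lambda\ge1$ is the Liu–Viswanath inequality [5]. The choice
$$p=\big(-\alpha\lambda_0,\ \lambda_1+\lambda_2-(1-\alpha)\lambda_0\big),\qquad q=(\lambda_1,\ -\lambda_1-\lambda_2),$$
with $\alpha\in[0,1]$, $\lambda_1,\lambda_2\ge0$ and $\lambda_0\ge\lambda_1+\lambda_2$, is the inequality that Geng and Nair prove for the common message.

## Appendix. Continuity of $J_U$ and de Bruijn's identity

Condition on a value of $U$ for which $X$ has a finite second moment; almost every value qualifies. Let $\varphi_N$ be the density of $Z_N$, and let $p(y)=\mathbb E\,\varphi_N(y-X)$. Restrict $N$ to a compact set of positive definite matrices.

The function $\varphi_N$, its derivatives of order at most two, and $|\nabla\varphi_N|^2/\varphi_N$ are all bounded by one function $\Phi(z)=c\,e^{-|z|^2/c}$. So $p$, its derivatives of order at most two, and (by Cauchy–Schwarz) $|\nabla p|^2/p$ are bounded by $\mathbb E\,\Phi(y-X)$. This bound is integrable against $1+|y|^2$. Also $|\log p(y)|\le c'(1+|y|^2)$, by Jensen's inequality and the boundedness of $p$.

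Dominated convergence now shows that $J=\frac1n\int(\nabla p)(\nabla p)^{\mathsf T}/p$ is continuous in $N$. The same bounds justify differentiating $h=-\int p\log p$ under the integral and integrating by parts. If $y_k$ is the $k$-th column of $y$, the heat equation reads $\dot p=\frac12\sum_k\operatorname{tr}(\dot N\nabla^2_{y_k}p)$. Hence
$$\dot h=-\int\dot p\,\log p=\frac12\sum_k\int\frac{(\nabla_{y_k}p)^{\mathsf T}\dot N\,\nabla_{y_k}p}{p}=\frac n2\operatorname{tr}(J\dot N).$$
Since $0\preceq J\preceq N^{-1}$ for each value of $U$, both conclusions persist after averaging over $U$.
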